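\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Id}{\operatorname{Id}}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[defn]{Remark}
\numberwithin{equation}{section}

\title{Holonomy of the Obata connection and hypercomplex submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $M$ be a compact hypercomplex manifold of dimension $4n$. Suppose that
the restricted holonomy of its Obata connection is not contained in
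$SL(n,\bbH)$; for instance, it may be $GL(n,\bbH)$. We show that a dense
open subset of $M$ carries a canonical foliation by hypercomplex
submanifolds of dimension $4k$, $0<k<n$, whose restricted holonomy is
contained in $SL(k,\bbH)$. If $k=1$, which is always the case in dimension
eight, the leaves are flat and almost all of them are quotients of $\bbH$
or of $\bbH\setminus\{0\}$. No assumption is made on metrics, symmetries
or the fundamental group.
\end{abstract}

\tableofcontents

\section{Introduction}

A hypercomplex manifold carries three complex structures which multiply
like the imaginary quaternions. In real dimension four the compact examples
were determined by Boyer \cite{Bo}: they are tori, K3 surfaces and certain
Hopf surfaces. In higher dimensions one also meets nilmanifolds \cite{BDV},
the homogeneous spaces of Joyce \cite{J} and many others.

Obata \cite{Ob} found that the three complex structures are parallel for
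exactly one torsion-free connection. Its holonomy lies in $GL(n,\bbH)$,
where $4n$ is the real dimension. The subgroups of $GL(n,\bbH)$ in the list
of irreducible holonomies \cite{MS} are $Sp(p,q)$, $SL(n,\bbH)$ and
$GL(n,\bbH)$ itself. Soldatenkov \cite{So} gave the first compact example
with the largest of these groups, by showing that $SU(3)$ has holonomy
$GL(2,\bbH)$. Brienza, Fowdar, Gentili and Vezzoni \cite{BFGV} found another
one on $SU(5)$, and proved that many of Joyce's manifolds have smaller
holonomy.

These are computations on particular manifolds. General theorems about
compact hypercomplex manifolds, such as those of \cite{V2, SV, GLV}, mostly
assume that the canonical bundle is trivial or that the holonomy lies in
$SL(n,\bbH)$, often together with the existence of an HKT metric. Abasheva
and Verbitsky \cite{AV} pointed out that the familiar examples with
non-trivial canonical bundle contain many subvarieties. As far as we know,
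for $n>1$ no published result describes the geometry of an arbitrary compact
manifold with holonomy $GL(n,\bbH)$.

The aim of this paper is to give such a description (Theorem
\ref{thm_main}). The group $SU(3)$ is foliated by flat Hopf surfaces, the
cosets of $U(2)$, and we prove that a foliation of this kind is forced by
the holonomy. If $M$ is compact and its restricted holonomy is not contained
in $SL(n,\bbH)$, then a dense open subset of $M$ is canonically foliated by
proper hypercomplex submanifolds with restricted holonomy in $SL(k,\bbH)$,
and a submanifold of this type passes through every point of $M$. When the
leaves have dimension four they are flat, and almost all of them are
uniformized by $\bbH$ or by $\bbH\setminus\{0\}$. This alternative holds on
every compact eight-manifold with restricted holonomy $GL(2,\bbH)$. The
theorem is not a classification. It gives no information when the restricted
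holonomy lies in $SL(n,\bbH)$, and we do not show that the leaves are closed
or that the foliation extends to all of $M$.

The starting point is that the Ricci form of the Obata connection is exact,
while its top exterior power has a fixed sign. Therefore it is degenerate
everywhere. In dimension four this is the argument behind Boyer's theorem.
In higher dimensions the kernel of the Ricci form is a singular foliation
with an invariant transverse volume. We show that Stokes' formula remains
valid along its leaves, so that the argument can be repeated until the
leaves become Ricci-flat. Several of the tools have classical models: null
foliations of exact forms as in \cite{V3}, foliation cycles and their
characteristic numbers \cite{RS, Co}, the completeness of nullity foliations
\cite{Fe}, and the radius function from Fried's theorem on similarity
manifolds \cite{Fr}.

Section~\ref{2} contains the facts we need about the Obata connection and
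its Ricci form. In Section~\ref{3} we introduce a class of singular
foliations and establish Stokes' formula for them. In Section~\ref{4} we
study the holonomy of the leaves and prove the main theorem.

\section{The Obata connection and its Ricci form}\label{2}

Throughout the paper $(M,I,J,K)$ is a connected hypercomplex manifold of
dimension $4n$, $\nabla$ is its Obata connection and $R$ is the curvature.
Quaternionic vector spaces are oriented by $I$.

\subsection{Hypercomplex submanifolds}

\begin{defn}
A hypercomplex submanifold of $M$ is an immersed submanifold whose tangent
spaces are preserved by $I$, $J$ and $K$.
\end{defn}

The following fact is well known (cf.\ \cite{V1}).

\begin{lem}\label{lem_geod}
A hypercomplex submanifold $L$ is totally geodesic. Its Obata connection and
its curvature are the restrictions of $\nabla$ and $R$.
\end{lem}
\begin{proof}
The second fundamental form $B\colon TL\otimes TL\to TM/TL$ is symmetric and
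$\bbH$-linear in the second argument, hence in both. Thus $B(IX,JY)$ equals
both $IJB(X,Y)$ and $JIB(X,Y)$, and $B=0$. The restriction of $\nabla$ to $L$
is torsion-free and preserves $I$, $J$, $K$.
\end{proof}

\subsection{Invariant 2-forms}

We call a real 2-form $F$ {\it invariant} if
$$
F(IX,IY)=F(JX,JY)=F(KX,KY)=F(X,Y).
$$
The curvature $R$ is an invariant 2-form with values in $\bbH$-linear
endomorphisms (\cite{So}, Section 2.2). The {\it Ricci form} of $M$ is the
real trace
$$
\rho=\tr R.
$$
It is the curvature of the trivial line bundle $\Lambda^{4n}TM$. Hence
$\rho$ is invariant and exact, and it vanishes if and only if the restricted
holonomy of $\nabla$ is contained in $SL(n,\bbH)$.

\begin{lem}\label{lem_alg}
Let $F$ be an invariant 2-form on a quaternionic Hermitian space $V$ of real
dimension $4k$.
\begin{enumerate}
\item
The kernel of $F$ is a quaternionic subspace. If its codimension is $4r$,
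then $(-1)^rF^{2r}$ is a positive volume form on $V/\ker F$. In particular
$(-1)^kF^{2k}\geq 0$.
\item
If $r\geq1$ and the rank of $F$ is at most $4r$, then
$$
|F^{2r-1}|^2\leq C\,|F|^{2r-2}\,|F^{2r}|,
$$
where $C$ depends only on $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $F=g(A\cdot,\cdot)$, where $A$ is skew-symmetric and commutes with
$I$, $J$, $K$. The operator $IA$ is symmetric. If $v$ is an eigenvector of
it, then $A$ preserves the line $\bbH v$ and its orthogonal complement. By
induction $V$ is an orthogonal sum of $A$-invariant quaternionic lines
$V_i$. An invariant form on a line is orthogonal to the three Hermitian
forms, so it is anti-self-dual. Consequently
$$
F=\sum_i f_i\sigma_i,\qquad f_i\geq 0,\qquad
\sigma_i\in\Lambda^2V_i^*,\qquad \sigma_i^2=-2\vol_{V_i}.
$$
If $f_i=0$ for $i>r$, we get
$$
F^{2r}=(-1)^r(2r)!\,f_1^2\cdots f_r^2\,
\vol_{V_1}\wedge\ldots\wedge\vol_{V_r},
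$$
which proves the first claim. Every non-zero monomial in $F^{2r-1}$ contains
each of $f_1,\ldots,f_r$ at least once. So it is bounded by
$C|F|^{r-1}f_1\cdots f_r$, and the second claim follows.
\end{proof}

\begin{rem}\label{rem_su3}
Let $M=SU(3)$ with Joyce's structure. As in \cite{So}, write
$\frg=\frg_0\oplus\frg_1$ with $\frg_0=\mathfrak{u}(2)$, and let $\EE$ be the
element of the centre of $\frg_0$ with $\nabla\EE=\Id$. For $X\in\frg$ the
operator $\nabla_X$ acts on $\frg$, and $\rho=d\eta$ with
$\eta(X)=\tr\nabla_X$. We have $\eta(\EE)=\tr(\Id+\mathrm{ad}_\EE)=8$. Right
translations by $U(2)$ rotate the triple $I$, $J$, $K$ and hence preserve
$\nabla$. Therefore $\eta$ is a non-zero multiple of $h(\EE,\cdot)$, where
$h$ is the Killing form. It follows that the kernel of $\rho$ is the
centralizer $\frg_0$ of $\EE$. Its integral manifolds are the cosets of
$U(2)$, which are flat Hopf surfaces.
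\end{rem}

\subsection{Obstructions to a parallel volume form}

It was observed in \cite{So} that a vector field with $\nabla\EE=\Id$
prevents the holonomy of a compact manifold from lying in $SL(n,\bbH)$. We
record two more obstructions. The first one is standard, and the second
extends this observation. They are used only in Corollary \ref{cor_main}.

\begin{prop}\label{prop_SL}
Let $M$ be compact with holonomy contained in $SL(n,\bbH)$.
\begin{enumerate}
\item
$b_{2n}(M)\geq 2n+1$.
\item
If a vector field $X$ preserves $I$, $J$, $K$, then the endomorphism
$\nabla X$ is nilpotent at every point.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\Theta$ be a non-zero parallel form of type $(2n,0)$ with respect to
$I$. Under the unit quaternions it generates an irreducible representation
of dimension $2n+1$, which contains $\overline\Theta$ and consists of
parallel, hence closed, forms. The intersection pairing on this
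representation is invariant and non-zero, so it is non-degenerate. This
gives the first claim.

For the second, note that $\theta_t=\Id+t\nabla X$ is $\bbH$-linear. Its
complex determinant $p(t)$ on $T^{1,0}M$ is real. It is non-negative,
because $GL(n,\bbH)$ is connected and dense in the space of quaternionic
matrices. Regard $\theta_t$ as a $(1,0)$-form with values in $T^{1,0}M$. It
satisfies $\partial^\nabla\theta_t=0$, since the torsion and the
$(2,0)$-part of the curvature vanish. Hence $p'(t)\Theta$ is a constant
multiple of $\partial\,\Theta(X^{1,0},\theta_t,\ldots,\theta_t)$, and
$\int_M p(t)\,\Theta\wedge\overline\Theta$ does not depend on $t$. Let $m$
be the maximal degree of the polynomial $p(t)$ over the points of $M$. The
coefficient of $t^m$ is a non-negative function, not identically zero, so
its integral is non-zero. Thus $m=0$, that is, $p(t)=1$ for all $t$.
\end{proof}

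\section{Foliations defined by closed forms}\label{3}

From now on $M$ is compact. The twistor construction identifies $M$ with a
family of real sections of a complex manifold fibred over the projective
line. This gives $M$ a real-analytic structure in which $I$, $J$, $K$, and
therefore $\nabla$, are analytic (see \cite{Ka, V1}). Take a real-analytic
Riemannian metric \cite{Mo} and average it over $\Id$, $I$, $J$, $K$. We
obtain an analytic quaternionic Hermitian metric $g$. Norms are taken with
respect to $g$ unless stated otherwise.

\subsection{Admissible forms}

Let $U=\{f\neq0\}$, where $f$ is a real-analytic function on $M$ which is
not identically zero. Such a set is open and dense. A tensor field on $U$
will be called {\it meromorphic} if, after multiplication by some analytic
function on $M$ without zeros in $U$, it extends to an analytic tensor field
on $M$.

\begin{defn}\label{defn_adm}
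An admissible form of type $k\geq1$ is a closed meromorphic form $\varphi$
of degree $4(n-k)$ on a set $U$ as above, such that:
\begin{enumerate}
\item
at every point of $U$ the kernel $\FF$ of $\varphi$ is a quaternionic
subspace of dimension $4k$, and $\varphi$ is a positive volume form on
$TM/\FF$;
\item
the function $|\varphi|$, extended by zero, is continuous on $M$.
\end{enumerate}
\end{defn}

The constant function $1$ on $U=M$ is admissible of type $n$, with $\FF=TM$.

Since $\varphi$ is closed, its kernel is integrable. So $\FF$ is a foliation
of $U$ by hypercomplex submanifolds, and in a foliation chart $\varphi$ is
the pullback of a volume form from the transversal. We will use repeatedly
that $\varphi\wedge\alpha$ depends only on the restriction of $\alpha$ to the
leaves.

Denote by $P$ the orthogonal projection onto $\FF$. It is $\bbH$-linear, and
it is meromorphic because
$$
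g(X-PX,Y)=\langle\iota_X\varphi,\iota_Y\varphi\rangle/|\varphi|^2 .
$$

The next lemma shows that the leaves do not run into the singular set.

\begin{lem}\label{lem_complete}
A geodesic of $\nabla$ which is tangent to $\FF$ at one point stays in $U$,
and in one leaf, for as long as it is defined in $M$.
\end{lem}
\begin{proof}
By Lemma \ref{lem_geod} the geodesic stays in a leaf while it stays in $U$.
So let $c\colon[0,1]\to M$ be a geodesic tangent to $\FF$ with
$c([0,1))\subset U$. We have to show that $c(1)\in U$. Extend $\dot c(0)$ to
a local section $\xi$ of $\FF$ and put $\psi_t(y)=\exp_y(t\xi_y)$. Fix $t<1$.
For $y$ near $c(0)$ the path $s\mapsto\psi_s(y)$, $0\leq s\leq t$, lies in a
leaf. As $\varphi$ is closed, the homotopy formula gives
$\psi_t^*\varphi=\varphi$ near $c(0)$. The differentials of $\psi_t$ at
$c(0)$ are bounded for $t\in[0,1]$. Hence $|\varphi(c(t))|$ is bounded away
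from zero, and $c(1)\in U$ by the second condition of Definition
\ref{defn_adm}.
\end{proof}

\subsection{Stokes' formula}

Let $\pi\colon Y\to M$ be the bundle of quaternionic subspaces of dimension
$4k$ in $TM$. It is a compact analytic manifold, and $\FF$ defines a section
$s\colon U\to Y$. Choose an analytic metric $g_Y\geq\pi^*g$ on $Y$ and put
$\hat g=s^*g_Y$. Then $\hat g\geq g$, and so $|\alpha|_{\hat g}\leq|\alpha|$
for any form $\alpha$ on $U$. The derivative of $s$ may be unbounded, but
the pullback of a smooth form on $Y$ is always bounded with respect to
$\hat g$.

We need the following property of subanalytic sets \cite{Ha}. If
$A\subset Y\times[0,T]$ is subanalytic, then the slices
$A\cap(Y\times\{t\})$ of dimension at most $d$ have uniformly bounded
$d$-dimensional Hausdorff measure.

\begin{lem}\label{lem_stokes}
Let $\varphi$ be an admissible form.
\begin{enumerate}
\item
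The hypersurfaces $\{|\varphi|=t\}$, where $t>0$ is a regular value, have
uniformly bounded volume with respect to $\hat g$, and hence with respect to
$g$.
\item
Let $\beta$ be a smooth $(4n-1)$-form on $U$. If $|d\beta|$ is bounded and
$|\beta|_{\hat g}\leq C|\varphi|^{1/2}$, then $\int_Ud\beta=0$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U=\{f\neq0\}$, and let $h\varphi$ be analytic on $M$, where $h$ is
analytic and has no zeros in $U$. The set of pairs $(s(x),|\varphi(x)|)$,
$x\in U$, consists of all $(\Pi,t)\in Y\times\bbR$ such that, with
$x=\pi(\Pi)$,
$$
f(x)\neq0,\qquad \Pi\subset\ker(h\varphi)_x,\qquad
|h\varphi|^2(x)=t^2h(x)^2,\qquad t>0 .
$$
This set is semianalytic and relatively compact, so the first claim follows
from the result just quoted.

The sets $\{|\varphi|\geq t\}$, $t>0$, are compact and exhaust $U$. For a
regular value $t$, Stokes' formula and the first claim give
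$$
\Bigl|\int_{\{|\varphi|\geq t\}}d\beta\Bigr|\leq C't^{1/2}.
$$
It remains to let $t\to0$ along regular values.
\end{proof}

\section{Holonomy of the leaves}\label{4}

\subsection{The Ricci form of the leaves}

Let $\varphi$ be an admissible form of type $k$. Define the following forms
on $U$, where $e_1,\ldots,e_{4k}$ is a local orthonormal frame of $\FF$:
\begin{equation}\label{eqn_F}
F(X,Y)=\tr\bigl(P\,R(PX,PY)\,P\bigr),\qquad
\eta(X)=-\frac12\sum_i(\nabla_{PX}g)(e_i,e_i).
\end{equation}
These formulas contain no derivatives of $P$. Therefore $F$ and $\eta$ are
bounded. The form $F$ is invariant and meromorphic, and by Lemma
\ref{lem_geod} its restriction to a leaf is the Ricci form of that leaf. For
$X\in\FF$ we have $\eta(X)=\sum_i g(\nabla_Xe_i,e_i)$, so along the leaves
$\eta$ is the connection form of $\Lambda^{4k}\FF$ in the frame
$e_1\wedge\ldots\wedge e_{4k}$. Thus $d\eta=F$ on the leaves, and
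consequently
\begin{equation}\label{eqn_prim}
d\bigl(\varphi\wedge\eta\wedge F^{j-1}\bigr)=\varphi\wedge F^{j}
\qquad\text{for all } j\geq1 .
\end{equation}

\begin{prop}\label{prop_step}
Let $4r$ be the maximal rank of $F$ on $U$. Then $r<k$, and
$$
\varphi'=(-1)^r\varphi\wedge F^{2r}
$$
is an admissible form of type $k-r$ on $U'=\{x\in U: F^{2r}_x\neq0\}$. Its
kernel is $\FF'=\FF\cap\ker F$.
\end{prop}
\begin{proof}
The form $\beta=\varphi\wedge\eta\wedge F^{2k-1}$ satisfies
$|\beta|\leq C|\varphi|$, and $|\varphi|$ is bounded. By (\ref{eqn_prim})
its differential is the bounded form $\varphi\wedge F^{2k}$. Lemma
\ref{lem_stokes} gives
$$
\int_U(-1)^k\varphi\wedge F^{2k}=0 .
$$
The integrand is non-negative by Lemma \ref{lem_alg}, so it vanishes. Hence
$r<k$.

Let $hF$ be analytic on $M$, where $h$ is analytic and has no zeros in
$U=\{f\neq0\}$. Then $U'$ is the set where the analytic function
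$f\,|(hF)^{2r}|^2$ is non-zero, and $\varphi'$ is meromorphic on it. The
form $\varphi'$ is closed, by (\ref{eqn_prim}) if $r>0$ and trivially if
$r=0$. The first condition of Definition \ref{defn_adm} and the description
of the kernel follow from Lemma \ref{lem_alg}. Finally,
$|\varphi'|=|\varphi|\,|F^{2r}|$ and $F$ is bounded, which gives the second
condition.
\end{proof}

The form $\varphi'$ depends only on $\varphi$ and on the Ricci forms of the
leaves, so it does not depend on $g$. We next show that the new foliation is
homologous to zero, even after it is lifted to the Grassmann bundle. Let
$s'\colon U'\to Y'$ and $\hat g'$ be the section and the metric associated
with $\varphi'$.

\begin{prop}\label{prop_null}
Suppose that $r>0$, and let $q$ be a closed form of degree $4(k-r)$ on $Y'$
such that the restriction of $s'^*q$ to the leaves of $\FF'$ is bounded.
Then
$$
\int_{U'}\varphi'\wedge s'^*q=0 .
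$$
\end{prop}
\begin{proof}
Put $\beta=(-1)^r\varphi\wedge\eta\wedge F^{2r-1}\wedge s'^*q$. By
(\ref{eqn_prim}) we have $d\beta=\varphi'\wedge s'^*q$, and this form is
bounded. The second part of Lemma \ref{lem_alg} yields
$$
|\varphi\wedge\eta\wedge F^{2r-1}|\leq C_1|\varphi|\,|F^{2r}|^{1/2}
\leq C_2|\varphi'|^{1/2}.
$$
Since $s'^*q$ is bounded with respect to $\hat g'$, we get
$|\beta|_{\hat g'}\leq C_3|\varphi'|^{1/2}$. Now apply Lemma
\ref{lem_stokes} to $\varphi'$.
\end{proof}

\subsection{Leaves of dimension four}

\begin{prop}\label{prop_flat}
In Proposition \ref{prop_step} suppose that $r=k-1>0$. Then the Obata
connection is flat on every leaf of $\FF'$.
\end{prop}
\begin{proof}
The form $\varphi'$ has type $1$. Applying Proposition \ref{prop_step} to
it, we see that the Ricci form of each leaf $L$ of $\FF'$ vanishes. The
curvature $R^L$ therefore takes values in traceless $\bbH$-linear
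endomorphisms of $TL$. These are spanned by three anticommuting complex
structures $E_1$, $E_2$, $E_3$. Write $R^L=\sum_aR^a\otimes E_a$. The forms
$R^a$ are invariant, hence anti-self-dual, and $\tr(E_aE_b)=-4\delta_{ab}$.
It follows that
\begin{equation}\label{eqn_p1}
\tr(R^L\wedge R^L)=4\sum_a|R^a|^2\vol_L .
\end{equation}

Let $S\subset\pi^*TM$ be the tautological bundle on $Y'$, with the
connection obtained from $\pi^*\nabla$ by orthogonal projection. Let $R^S$
be its curvature and $q=\tr(R^S\wedge R^S)$. This is a smooth closed 4-form
on $Y'$. We have $s'^*S=\FF'$, and along a leaf the induced connection is
the Obata connection of the leaf. Hence the restriction of $s'^*q$ to $L$ is
the form (\ref{eqn_p1}). It is bounded, because $R^L$ is a restriction of
$R$, and it is non-negative. By Proposition \ref{prop_null} it vanishes, so
$R^L=0$.
\end{proof}

A flat hypercomplex 4-manifold is locally isomorphic to $\bbH$, and the
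transition maps $z\mapsto za+b$ are similarities. A closed similarity
manifold is covered by the Euclidean space or by the complement of a point
\cite{Fr}. Our leaves need not be closed, but the transverse volume can be
used instead.

\begin{prop}\label{prop_unif}
Let $\varphi$ be an admissible form of type $1$ whose leaves are flat. Then,
outside a set of measure zero in $U$, the universal cover of every leaf is
isomorphic to $\bbH$ or to $\bbH\setminus\{0\}$.
\end{prop}
\begin{proof}
We construct a canonical conformal metric on the leaves whose conformal
factor is subharmonic, and then show by integration that this factor is
harmonic.

Let $\tilde L$ be the universal cover of a leaf, and let
$D\colon\tilde L\to\bbH$ be a developing map. We pull back the Euclidean
metric $|dz|^2$ by $D$. For $x\in\tilde L$ let $\delta(x)$ be the supremum of
the radii of the balls in $T_x\tilde L$ on which $\exp_x$ is defined. Thus
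$\exp_x$ gives a section of $D$ over the open ball $B_x$ with centre $D(x)$
and radius $\delta(x)$. If $\delta$ is infinite at some point, then
$\tilde L\simeq\bbH$, and we set $\delta^{-2}=0$. Otherwise $\delta$ is a
positive 1-Lipschitz function.

Consider the second case and fix $x_0\in\tilde L$. The domain of the
exponential map is open, so there is a vector $v$ of length $\delta(x_0)$ on
which $\exp_{x_0}$ is not defined. Put $p=D(x_0)+dD(v)$. We claim that
\begin{equation}\label{eqn_barrier}
\delta(x)^{-2}\geq|D(x)-p|^{-2}\quad\text{for $x$ near $x_0$, with equality
at $x_0$.}
\end{equation}
Indeed, suppose that $x$ lies in the image of the section over $B_{x_0}$ and
that $p\in B_x$. The sections over $B_x$ and $B_{x_0}$ agree at $D(x)$, hence
on the convex set $B_x\cap B_{x_0}$. Then the segment from $D(x_0)$ to $p$
lifts to $\tilde L$, contrary to the choice of $v$. This proves the claim.
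The function $|z-p|^{-2}$ is harmonic on $\bbR^4\setminus\{p\}$, so
(\ref{eqn_barrier}) shows that $\delta^{-2}$ is subharmonic.

The tensor $\delta^{-2}|dz|^2$ does not depend on the choice of $D$ and
descends to the leaf. All Hermitian metrics on a quaternionic line are
proportional, so this tensor equals $\ell^{-2}g|_\FF$. Here $\ell(x)$ is the
supremum of the $g$-radii of the balls in $\FF_x$ on which the exponential
map of the leaf is defined. By Lemma \ref{lem_complete} we may use the
exponential map of $M$ instead. Hence $\ell$ is lower semicontinuous on $U$,
and $\ell\geq\ell_0>0$ because $M$ is compact.

Let $\omega_0$ be the Hermitian form of $|dz|^2$ with respect to $I$, and put
$\omega=\delta^{-2}\omega_0$. This is a bounded Borel 2-form along the
leaves, and it is locally Lipschitz on each leaf. Its leafwise differential
is $-2\delta^{-3}d\delta\wedge\omega_0$. Scaling $D$ so that $|dz|^2=g$ at a
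given point, we find that
$$
|d\omega|\leq C\ell^{-3}\leq C\ell_0^{-3}
$$
almost everywhere on each leaf.

Normalize $d^c$ so that $dd^c\chi\wedge\omega_0=\Delta\chi\,\vol$ on $\bbH$.
For $\chi\in C^\infty_c(U)$ define
$$
\mu(\chi)=\int_U\varphi\wedge\omega\wedge dd^c\chi
=-\int_U\varphi\wedge d\omega\wedge d^c\chi .
$$
The two integrals agree, as one sees by using a partition of unity and
integrating by parts on the plaques of foliation charts. In such a chart
$\mu$ is the integral, against the transverse volume $\varphi$, of the
positive measures $\Delta(\delta^{-2})$ on the plaques. So $\mu$ is a
positive measure on $U$.

Take a smooth non-decreasing function $\kappa$ equal to $0$ on $(-\infty,1]$
and to $1$ on $[2,\infty)$, and let
$\chi_\varepsilon=\kappa(|\varphi|/\varepsilon)$. The coarea formula and the
first part of Lemma \ref{lem_stokes} give
$$
\mu(\chi_\varepsilon)\leq C_1\int_U|\varphi|\,|d\chi_\varepsilon|\vol_g
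\leq C_2\int_\varepsilon^{2\varepsilon}\vol_g\{|\varphi|=t\}\,dt
\leq C_3\,\varepsilon .
$$
As $\varepsilon\to0$ the functions $\chi_\varepsilon$ increase to $1$. Hence
$\mu=0$, and $\delta^{-2}$ is harmonic on almost every plaque of every chart.
Countably many charts cover $U$, and the holonomy maps of the foliation
preserve null sets. Therefore $\delta^{-2}$ is harmonic on almost every leaf.

Take such a leaf, with $\delta$ finite. By (\ref{eqn_barrier}) and the strong
maximum principle we have $|D-p|^2\delta^{-2}=1$ near $x_0$. The left-hand
side is real-analytic, so $\delta=|D-p|$ on all of $\tilde L$. Thus $D$ is a
local isometry from $(\tilde L,\delta^{-2}|dz|^2)$ to
$(\bbH\setminus\{p\},|z-p|^{-2}|dz|^2)$. The first metric is complete. Indeed,
its ball of radius $1/3$ about any point $x$ lies in the Euclidean ball of
radius $\delta(x)/2$ about $x$, which is compact. So $D$ is a covering map of
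the simply connected manifold $\bbH\setminus\{p\}$, hence an isomorphism.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm_main}
Let $M$ be a compact connected hypercomplex manifold of dimension $4n$. Then
the Ricci form of its Obata connection has rank at most $4n-4$ at every
point. Suppose that the restricted holonomy is not contained in
$SL(n,\bbH)$. Then there are an integer $k$ with $0<k<n$, an open set
$U\subset M$ whose complement is a proper real-analytic subset, and a
foliation $\FF$ of $U$, all determined by the hypercomplex structure, with
the following properties.
\begin{enumerate}
\item
The leaves of $\FF$ are totally geodesic hypercomplex submanifolds of
dimension $4k$ with restricted holonomy contained in $SL(k,\bbH)$. Geodesics
tangent to $\FF$ do not leave $U$, and $\FF$ has an invariant transverse
volume form.
\item
Every point of $M$ lies on a hypercomplex submanifold of dimension $4k$ with
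restricted holonomy contained in $SL(k,\bbH)$.
\item
If $k=1$, then all leaves are flat, and almost every leaf is a quotient of
$\bbH$ or of $\bbH\setminus\{0\}$. This is the case whenever the Ricci form
has rank $4n-4$ at some point, and in particular whenever $n=2$.
\end{enumerate}
\end{thm}
\begin{proof}
Start with the admissible form $\varphi_0=1$ of type $n$. For it the form
$F$ in (\ref{eqn_F}) is $\rho$, and the first assertion is contained in
Proposition \ref{prop_step}.

Now assume that $\rho\neq0$. As long as the leaves of $\varphi_j$ are not all
Ricci-flat, put $\varphi_{j+1}=\varphi_j'$. By Proposition \ref{prop_step}
the type decreases at each step and remains positive. So after $m\geq1$ steps
we arrive at an admissible form $\varphi_m$ of type $k$, $0<k<n$, whose
leaves have zero Ricci form. Let $U$ be its domain and $\FF$ its kernel. They
do not depend on the auxiliary metric. The first property follows from
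Lemmas \ref{lem_geod} and \ref{lem_complete}.

For the second property let $x\in M$. Choose $x_i\in U$ converging to $x$
such that $\FF_{x_i}$ converges to a subspace $\Pi\subset T_xM$. Choose
$\varepsilon>0$ so that the exponential map embeds the $\varepsilon$-ball of
every tangent space of $M$. By Lemma \ref{lem_complete}, the image of the
$\varepsilon$-ball of $\FF_{x_i}$ is an open subset of a leaf. These discs
converge smoothly to the image $L$ of the $\varepsilon$-ball of $\Pi$. The
tangent spaces of $L$ are limits of quaternionic subspaces, so $L$ is
hypercomplex. By Lemma \ref{lem_geod} its Ricci form is the limit of the
Ricci forms of the discs, which are zero.

If $k=1$, the last step $\varphi_m=\varphi_{m-1}'$ satisfies the hypothesis
of Proposition \ref{prop_flat}. The leaves are therefore flat, and
Proposition \ref{prop_unif} applies. If $\rho$ has rank $4n-4$ somewhere,
then already $\varphi_1$ has type $1$. For $n=2$ a non-zero Ricci form must
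have rank $4$.
\end{proof}

\begin{cor}\label{cor_main}
Let $M$ be a compact simply connected hypercomplex manifold of dimension
$4n$. Suppose that $b_{2n}(M)\leq2n$, or that $M$ has a vector field $X$
preserving $I$, $J$, $K$ such that $\nabla X$ is not nilpotent at some point.
Then the conclusions of Theorem \ref{thm_main} hold. In particular, $M$ is
covered by proper hypercomplex submanifolds of positive dimension.
\end{cor}
\begin{proof}
The holonomy coincides with the restricted holonomy, and by Proposition
\ref{prop_SL} it is not contained in $SL(n,\bbH)$.
\end{proof}

\begin{rem}
For $SU(3)$ the foliation $\FF$ is the one found in Remark \ref{rem_su3}. The
leaves need not be flat when $k>1$: on the product of $SU(3)$ and a K3
surface they are products of a Hopf surface and the K3 surface. Compactness
is essential. There are non-compact hypercomplex 4-manifolds with non-zero
Ricci form (see \cite{GT, Du}). A product of $n$ of them has non-degenerate
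Ricci form on a non-empty open set, and by Theorem \ref{thm_main} no part of
that set is isomorphic to an open subset of a compact hypercomplex manifold.
\end{rem}

\end{document}
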